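# Networks with few gateways: Universal centrality exponent, exact amplitude, and the degrees of central nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the world-wide air transportation network, some of the most central cities have few connections, and the cumulative distribution of betweenness decays with exponent $\nu=0.9\pm0.1$. Guimerà, Mossa, Turtschi, and Amaral attributed the anomalous centralities to communities. We turn this explanation into a quantitative law and prove it. In every small-world network with subpolynomial degrees whose large communities communicate through few gateways, $\nu=1$. For a random community with given degrees, attached through few gateways to an arbitrary network, we also obtain the exact amplitude. On average over $\ln x$, the number of nodes with betweenness above $x$ is $F/(x\ln\lambda)$, where $F$ counts the pairs of nodes separated by the community's boundary and $\lambda$ is its branching ratio. We find the degree distribution of these nodes and show that it does not change as $x$ grows. In scale-free communities, the most central and the most connected nodes are therefore asymptotically disjoint sets.

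---

Transportation networks become congested where their traffic concentrates, and infections pass between regions through the same places. One might expect these places to be the nodes with the most links. Guimerà *et al.* [1] showed that this expectation fails for the air transportation network: Anchorage, with 39 links, has a larger betweenness [2] than London, with 242. They also found that the fraction of cities with normalized betweenness above $b$ decays as $b^{-\nu}$ with $\nu=0.9\pm0.1$, whereas a degree-preserving randomization gives $\nu=1.5\pm0.1$. They traced the anomalies to communities, such as Alaska, that reach the rest of the world through a few cities.

This explanation accounts for the exits of a community, but it raises further questions. Can a few exits change the exponent of the whole distribution? What value must the exponent take? How many nodes become central, and what are their degrees?

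Later studies reproduced the anomalies in simulations with political or spatial constraints [3, 4], and found that they largely disappear when links are weighted [5]. Sreenivasan *et al.* [6] used node separators to bound the *largest* betweenness from below, and Mostafa [7] constructed graphs in which degree and betweenness rank the nodes in opposite orders. The exponent $\nu=1$ is known for scale-free trees [8, 9] and for subtree sizes in supercritical branching processes [10]. The level-by-level counting in Refs. [8, 10], including the factor $1/\ln\lambda$ in Ref. [10], is the closest precedent for our calculation. For networks with loops, the exponent has been studied by simulations and scaling arguments, and its universality has been disputed [11–13]. We know of no earlier derivation of the betweenness distribution that community structure produces.

Here we derive this distribution. We first prove an inequality, valid for every network, that extends the separator bound from the largest betweenness to all scales. We then obtain the exact joint law of degree and betweenness, averaged over one logarithmic period, in a random community with an arbitrary outside world. We also prove that randomizing the links destroys this law. Finally, we show that most of the central nodes are not gateways, and that many of them have the least important role in the classification of Ref. [1].

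## The model

Let every unordered pair of nodes exchange one unit of traffic, divided equally among its shortest paths. The betweenness $B_v$ is the traffic that has $v$ as an intermediate node. We write $N(x)$ for the number of nodes with $B_v>x$, so that $\nu=1$ means $N(x)\propto1/x$. A *gateway* is a node with a link to another community.

Our first theorem needs no model. For the exact law, we build a network $G$ from three parts.

1. The *community* $H$ is a uniformly random simple graph on a set $C$ of $s$ nodes, with prescribed degrees $k_v\ge3$. As $s\to\infty$, the degree distribution converges, and $\sum_v k_v^{2+\delta}=O(s)$ for some $\delta>0$.
2. The *outside* $R$ is an arbitrary graph with $m\ge s^{1-o(1)}$ nodes. It may be much larger than $H$ and may have communities of its own.
3. The *gateways* $\gamma_1,\dots,\gamma_g\in C$, with $g=s^{o(1)}$, are chosen independently of each other and of $H$, with $\Pr(\gamma_i=v)\le s^{-1+o(1)}$. A uniform choice is one example. Gateway $\gamma_i$ is linked to a prescribed nonempty set $R_i$ of outside nodes, and every component of $R$ meets some $R_i$.

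The degree conditions allow power laws $P(>k)\propto k^{-\alpha}$ with $\alpha>2$, and power laws of any exponent with a fixed exponential cutoff. We put $F=sm$ and $L=\sum_{v\in C}k_v$. For a set $K$ of degrees, we define

$$
\lambda=\frac1L\sum_{v\in C}k_v(k_v-1),\qquad q(K)=\frac1{\lambda L}\sum_{v\in C:\,k_v\in K}k_v(k_v-1). \tag{1}
$$

Thus $2\le\lambda=O(1)$, and $q$ is a probability distribution. We write $N_K(x)$ for the number of nodes $v\in C$ with $k_v\in K$ and $B_v>x$. "With high probability" (whp) means with probability tending to one.

## Large-scale distribution of betweenness

Traffic that converges on a few gateways must be collected gradually, because each node has a limited number of links. It therefore passes through nodes of every intermediate betweenness.

**Theorem 1.** *Consider any connected network with $n$ nodes and average distance $d$, divided into communities with $g$ gateways in total. Let $F_0$ be the number of non-adjacent pairs whose nodes lie in different communities. For every $x>0$,*

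$$
\sum_{v:\,B_v>x}k_v\ \ge\ \frac{2(F_0-gx)}{x+n},\qquad N(x)\le\frac{n^2d}{2x}. \tag{2}
$$

*Proof.* The second inequality follows from $\sum_vB_v=\binom n2(d-1)$.

For the first, let $A=\{v:B_v>x\}$. Every path joining one of the $F_0$ pairs has an intermediate gateway, and the gateways outside $A$ carry at most $gx$ in total. Hence at least $F_0-gx$ units of traffic have an intermediate node in $A$.

Follow each such path in both directions. In each direction, charge its traffic to the directed link $u\to v$ by which it first reaches an intermediate node $v\in A$. Paths starting at $u$ charge this link at most $n$. Any other path that charges it has $u$ as an intermediate node, which forces $u\notin A$, and it uses $u\to v$ in only one of its two directions. These paths charge at most $x$. Summing over the directed links that end in $A$ proves the claim. ∎

If $k_{\max}$ is the largest degree, Eq. (2) gives

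$$
\frac{F_0}{2k_{\max}}\le xN(x)\le\frac{n^2d}{2}\qquad\text{for}\quad n\le x\le\frac{F_0}{2g}. \tag{3}
$$

When $F_0=n^{2-o(1)}$ and both $k_{\max}$ and $d$ are $n^{o(1)}$, we obtain $N(x)=n^{2+o(1)}/x$ throughout this range. The exponent is then $\nu=1$, whatever the wiring. Neither the power law nor any tree structure is assumed.

The bounds in Eq. (3) drift apart when there are large hubs, and they do not identify the central nodes. Our main result removes both limitations for random communities.

**Theorem 2.** *Fix $0<\varepsilon<1/2$. There is $c>0$ such that whp, simultaneously for all $x\in[ms^{\varepsilon},ms^{1-\varepsilon}]$ and all sets $K$ of degrees,*

$$
\left|\int_x^{\lambda x}N_K(t)\,dt-q(K)\,F\right|\le s^{-c}F. \tag{4}
$$

In other words, the average of $tN_K(t)$ over one period of $\ln t$, of length $\ln\lambda$, is $(q(K)+o(1))F/\ln\lambda$. This amplitude depends neither on the number of gateways nor on the wiring of the outside.

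Since $N_K$ is nonincreasing, we can apply Eq. (4), with a smaller $\varepsilon$, to $[x,\lambda x]$ and to $[x/\lambda,x]$. This gives the pointwise bounds

$$
\bigl(q(K)-o(1)\bigr)\frac{F}{(\lambda-1)x}\le N_K(x)\le\bigl(q(K)+o(1)\bigr)\frac{\lambda F}{(\lambda-1)x}. \tag{5}
$$

The factor $\lambda$ between them leaves room for steps in $N_K$, which arise because distances from a gateway are integers.

The degrees alone do not produce this many central nodes.

**Theorem 3.** *Fix $0<\varepsilon<1/2$. There is $c>0$ such that whp the graph $H$, taken by itself, satisfies $N(x)\le s^{2-c}/x$ for all $x\ge s^{1+\varepsilon}$.*

We prove Theorems 2 and 3 after describing their consequences.

## Degree-betweenness anomalies and the role of central nodes

*Multi-community networks.* Take a fixed number, at least two, of independent communities as above. Let their sizes $s_a$ be asymptotically fixed positive fractions of $n=\sum_as_a$, and let $\lambda_a$ be their branching ratios. Join prescribed pairs of communities by $n^{o(1)}$ links in total, with independent uniform endpoints, so that the network of communities is connected.

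Conditioning on everything outside one community puts us whp in the setting of Theorem 2. Summing Eq. (5) over the communities, we obtain whp

$$
(1-o(1))\sum_a\frac{s_a(n-s_a)}{\lambda_a-1}\le xN(x)\le(1+o(1))\sum_a\frac{\lambda_as_a(n-s_a)}{\lambda_a-1} \tag{6}
$$

for $n^{1+\varepsilon}\le x\le n^{2-\varepsilon}$.

Whp the added links have distinct endpoints, so the degrees of the whole network also satisfy our assumptions. By Theorem 3, its degree-preserving randomization has $xN(x)\le n^{2-c}$. At every scale in this range, the communities therefore multiply the number of central nodes by at least a power of $n$. For two communities, a single link suffices.

*Most central versus most connected nodes.* Let $s^\varepsilon\le M\le s^{1-\varepsilon}$, and let $\pi_M(K)$ be the fraction of the $M$ most central nodes of $C$ that have degree in $K$. Whp,

$$
q(K)/\lambda-o(1)\le\pi_M(K)\le\lambda q(K)+o(1). \tag{7}
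$$

To see this, put

$$
x_1=\frac{(1-\theta)F}{(\lambda-1)M},\qquad x_2=\frac{(1+\theta)\lambda F}{(\lambda-1)M},
$$

with $\theta\to0$ slowly. By Eq. (5), at least $M$ nodes of $C$ have betweenness above $x_1$, and at most $M$ have betweenness above $x_2$. Hence $N_K(x_2)\le M\pi_M(K)\le N_K(x_1)$, and Eq. (5) gives Eq. (7).

Suppose now that the limiting degree distribution has unbounded support, as a power law does. The $M$ most connected nodes then have degrees at least some $k_*\to\infty$, and $q([k_*,\infty))=O(k_*^{-\delta})\to0$. By Eq. (7), *the $M$ most central and the $M$ most connected nodes of the community have only $o(M)$ members in common.* This is an extreme form of the mismatch between the two lists of 25 cities in Ref. [1].

*Roles of the central nodes.* Only $s^{o(1)}$ of these $M$ nodes are gateways. All the others have participation coefficient zero. By Eq. (7), a nonvanishing fraction of them also have degree at most the community average, and hence a nonpositive within-community $z$-score. The classification of Ref. [1] calls such nodes ultra-peripheral. Nevertheless, their betweenness is at least of order $F/M$.

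## Derivation of the exact law

We show that traffic near a gateway is shared in proportion to the sizes of branches, and that these sizes have the same statistics at every distance. The contributions of successive distances then telescope. The exploration and its coupling to a branching process follow standard methods [14, 15].

*Conventions.* We generate $H$ by pairing its $L$ half-edges uniformly at random. Because $\sum k_v^2=O(s)$, the result is simple with probability bounded away from zero [16]. It is therefore enough to work with this pairing model, counting parallel links as distinct.

We use one further published result. Under our degree assumptions, $H$ is whp connected, with diameter $(1+o(1))\ln s/\ln\lambda$ (Ref. [17]; see also Ref. [15], Chaps. 4 and 7).

Put $\eta=\varepsilon/500$ and $\omega=s^{5\eta}$. The range of $x$ in Theorem 2 is

$$
m\omega^{100}\le x\le F\omega^{-100}. \tag{8}
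$$

The letter $c$ denotes positive constants that depend only on $\varepsilon$ and $\delta$. A quantity is *negligible* if it is $O(s^{-c}F)$. There are only $s^{o(1)}$ gateways and relevant distances. Markov's inequality therefore turns an expected error that is small by a power of $s$ into a bound that holds whp for all of them at once. In estimating expectations, we count only outcomes on which the preceding lemmas hold.

We use the function

$$
\phi(B)=\min(B,\lambda x)-\min(B,x).
$$

It is 1-Lipschitz, vanishes for $B\le x$, and is at most $\lambda x$. The integral in Eq. (4) equals $\sum_{v\in C,\,k_v\in K}\phi(B_v)$.

*Growth of neighborhoods.* Call $v$ a *hub* if $k_v>s^\eta$, and let $H_0$ be $H$ with its hubs removed. A *geodesic* will always mean a shortest path in $H$. A pair of nodes is *good* if none of its geodesics contains a hub, endpoints included.

We explore $H_0$ from a non-hub root in rounds. Let $V_0$ consist of the root, and let $E_0$ be its half-edges. In round $j+1$, we pair the half-edges of $E_j$ in a fixed order, skipping any already used as partners. There are three possibilities.

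- The partner belongs to a hub. Nothing is added.
- The partner belongs to a new non-hub node. That node joins $V_{j+1}$, and it and its other half-edges *descend* from the half-edge being paired.
- The partner belongs to a node already discovered. We call that node a *collision node*.

Let $E_{j+1}$ be the half-edges of $V_{j+1}$ left unpaired at the end of the round, and put $Z_j=|E_j|$. Then $V_j$ is the set of nodes at distance $j$ from the root in $H_0$, and descent defines a tree. A shortest path in $H_0$ from the root that contains no collision node follows this tree.

**Lemma 1.** *Whp the following hold.*

*(a) $H$ is connected and has diameter at most $D$, where $D$ is a deterministic integer with $\lambda^D=s^{1+o(1)}$.*

*(b) For every non-hub $v$ and every $t\ge0$, the nodes within distance $t$ of $v$ in $H_0$ have total degree at most $\omega\lambda^t$.*

*(c) All but $s^{2-c}$ ordered pairs are good.*

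*Proof.* Part (a) is the result quoted above.

For (b), put $\zeta_j=s^{3\eta}[\lambda(1+1/\ln s)]^j$, so that $Z_0\le\zeta_0$. Suppose that $s^{3\eta}\lambda^j\le s^{1-\eta}$ and that $Z_i\le\zeta_i$ for all $i\le j$. Then $\zeta_j=O(s^{3\eta}\lambda^j)$, and only $O(s^{1-\eta})$ pairings are made by the end of round $j+1$.

Each pairing in that round adds at most $s^\eta$ half-edges, with conditional mean at most $\lambda(1+O(s^{-\eta}))$. By the Azuma–Hoeffding inequality, the probability that $Z_{j+1}>\zeta_{j+1}$ is at most

$$
\exp\bigl[-\Omega\bigl(\zeta_js^{-2\eta}/\ln^2s\bigr)\bigr]\le\exp(-s^{\eta/2}).
$$

Take a union bound over roots and rounds. Whenever $s^{3\eta}\lambda^t\le s^{1-\eta}$, every ball of radius $t$ then has $O(s^{3\eta}\lambda^t)$ nodes, each of degree at most $s^\eta$. For larger $t$, we have $\omega\lambda^t>L$.

For (c), a specified sequence of $t\le D$ pairings is present with probability $(1+o(1))L^{-t}$. The expected number of paths of length $t\ge1$ is thus at most $(1+o(1))L\lambda^{t-1}$. Requiring a hub in a specified position multiplies this bound by at most

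$$
\frac1L\sum_{v\ \mathrm{hub}}k_v^2=O(s^{-\eta\delta}).
$$

Summing over lengths and positions gives $s^{2-\eta\delta+o(1)}$. The $s$ pairs $(a,a)$ do not affect the conclusion, and Markov's inequality finishes the proof. ∎

The geodesics of a good pair lie in $H_0$ and have length at most $D$. If $v$ is at distance $j$ from $o$ in $H_0$, part (b) therefore gives

$$
\#\{a:(o,a)\text{ is good and has a geodesic through }v\}\le\omega\lambda^{D-j}. \tag{9}
$$

Summing over the position of $v$ along the geodesic gives, for every $v$,

$$
\#\{\text{good ordered pairs with a geodesic through }v\}\le(D+1)\omega^2\lambda^D\le\omega^3s. \tag{10}
$$

*Proof of Theorem 3.* By Eq. (10), good pairs contribute at most $\omega^3s\le x/2$ to each $B_v$. The other pairs contribute at most $Ds^{2-c}$ to $\sum_vB_v$. Hence $N(x)\le2Ds^{2-c}/x$. ∎

*Separating the gateways.* Define

$$
j_0=\lceil\log_\lambda\omega^{50}\rceil,\quad j_1=\lfloor\log_\lambda(s\omega^{-50})\rfloor,\quad \ell=\lceil\log_\lambda\omega^4\rceil,\quad \rho=j_1+\ell .
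$$

Then $\lambda^\rho=O(s\omega^{-46})$. Let $U_i$ be the ball of radius $\rho$ around $\gamma_i$ in $H_0$, taken to be empty if $\gamma_i$ is a hub. Call $a\in C$ *regular* if, for every $i$:

1. the pair $(\gamma_i,a)$ is good, and $a\notin U_i$;
2. no geodesic from $\gamma_i$ to $a$ meets any $U_{i'}$ with $i'\ne i$;
3. no such geodesic contains a collision node of the first $\rho$ rounds of the exploration from $\gamma_i$.

Let $T$ consist of the gateways and all nodes on geodesics between gateways.

**Lemma 2.** *Whp all but $s^{1-c}$ nodes are regular, each gateway is regular with respect to the other $g-1$ gateways, and $|T|\le\omega^4$.*

*Proof.* Fix $i$. By Lemma 1(b,c), the expected number of nodes that fail condition 1 is at most $s^{1-c}$.

By Eq. (10), at most $\omega\lambda^\rho\cdot\omega^3s$ good ordered pairs have a geodesic that meets $U_{i'}$. The gateway $\gamma_i$ is independent of $H$ and $\gamma_{i'}$. Averaging over it, the expected number of further nodes that fail condition 2 is at most $s^{1+o(1)}\omega^{-42}$.

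For condition 3, stop the exploration if it violates Lemma 1(b). Round $t$ then has at most $\omega\lambda^t$ pairings, each of which is a collision with conditional probability $O(\omega\lambda^t/s)$. The collision node is at distance at least $t-1$ from the root. By Eq. (9), the expected number of further failures is

$$
O\Bigl(\sum_{t\le\rho}\frac{\omega^2\lambda^{2t}}s\,\omega\lambda^{D-t+1}\Bigr)\le s\omega^{-42}.
$$

Summing over $i$ proves the first claim.

The same estimates hold with one gateway omitted. The omitted gateway is independent of the rest, so it is irregular with probability at most $s^{-c+o(1)}$. This proves the second claim.

Finally, Eq. (10) shows that the expected number of nodes on geodesics between good pairs of gateways is at most $\omega^3s^{o(1)}$. ∎

For the exploration from any gateway, we now have

$$
\lambda^j/\omega^2\le Z_j\le\omega\lambda^j\qquad(j\le\rho). \tag{11}
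$$

The upper bound is Lemma 1(b). For the lower bound, geodesics to at least $s/2$ regular nodes pass through $E_j$. By Eq. (9), each half-edge of $E_j$ serves at most $\omega\lambda^{D-j}$ of these nodes.

Orient each shortest path of $G$ between $y\in R$ and $a\in C$ toward $a$. Its maximal stretches inside $C$ are geodesics. Each stretch starts at a gateway, and each but the last also ends at one.

Consider only the traffic with $a$ regular. Let $F_i$ be the amount whose last stretch starts at $\gamma_i$, and let $f_i(v)$ be the part of $F_i$ that passes through $v$ in that stretch. Define $f_i(h)$ in the same way for a half-edge $h$. By Lemma 2, $F-\sum_iF_i$ is negligible.

**Lemma 3.** *Whp, uniformly in $x$ and $K$, the integral in Eq. (4) differs negligibly from*

$$
\sum_{i=1}^g\ \sum_{j=j_0}^{j_1-1}\ \sum_{v\in V_{j+1},\,k_v\in K}\phi(f_i(v)),
$$

*where $V_{j+1}$ refers to the exploration from $\gamma_i$.*

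*Proof.* Nodes of $T$ contribute at most $g\lambda x\omega^4$ to either expression, which is negligible by Eq. (8). A node of $C\setminus T$ carries traffic only from last stretches and from pairs within $C$.

Discard all pairs with an irregular endpoint in $C$. Also discard pairs within $C$ that are not good or that have a shortest path in $G$ leaving $C$.

Suppose that regular nodes $a,b$ have a shortest path leaving $C$. Then, for some $i,i'$, the distances in $H_0$ from $a$ to $\gamma_i$ and from $\gamma_{i'}$ to $b$ sum to at most $D$. By Lemma 1(b), there are at most $g^2(D+1)\omega^2\lambda^D\le\omega^3s$ such pairs. Since $m\ge s^{1-o(1)}$, the total number of discarded pairs is negligible. A shortest path of $G$ contains at most $D+1$ nodes of $C$, so their effect on $\sum_{v\in C}\phi(B_v)$ is also negligible.

What remains of $B_v$ is $f(v)=\sum_if_i(v)$, plus at most $\omega^3s\le x/2$ from pairs within $C$, by Eq. (10). This last term changes $\phi$ only where $f(v)>x/2$. There are at most $2(D+1)F/x$ such nodes, so the total change is at most $2(D+1)\omega^3sF/x$, which is negligible.

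If $v$ is farther than $j_1$ from every gateway in $H_0$, Eq. (9) gives

$$
f(v)\le gm\omega\lambda^{D-j_1}\le m\omega^{52}<x,
$$

so $\phi(f(v))=0$. At most $\omega^{52}$ nodes lie within distance $j_0$ of a gateway in $H_0$, and they contribute negligibly. Finally, condition 2 gives $f(v)=f_i(v)$ on $U_i$. In particular, $f$ vanishes on nodes that belong to two of the balls. ∎

*Sharing the traffic.* Fix a gateway $\gamma=\gamma_i$ and an integer $j_0\le j<j_1$, and put $r=j+\ell$. For $v\in V_{j+1}$, let $Y_v$ be the number of half-edges in $E_r$ that descend from $v$.

**Lemma 4.** *Whp, for all such $i$ and $j$, the sum $\sum_{v\in V_{j+1}}|f_i(v)-F_iY_v/Z_r|$ is negligible.*

*Proof.* Condition on the gateways and on the first $r$ rounds, and write $U=V_0\cup\dots\cup V_r$. We may assume that the other gateways lie outside $U$, that $Z_r>0$, and that $|V_{j+1}|\le\omega\lambda^j$. These conditions are determined by the conditioning and follow from the preceding lemmas. The remaining half-edges are still paired uniformly.

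Construct a network $G'$ from $G$ by deleting $U\setminus\{\gamma\}$ and all links found in these rounds. For each $h\in E_r$, attach to $\gamma$ a new path of length $r$, called a *leg*, whose far end carries $h$. Keep the remaining pairing, and count the legs as part of the community.

Let $f'(h)$ be the traffic in $G'$ from $R$ to $C\setminus U$ whose last stretch starts at $\gamma$ and follows the leg of $h$. Disconnected pairs contribute nothing. Permuting $E_r$ preserves the law of the remaining pairing and merely relabels the legs. The variables $f'(h)$ are therefore exchangeable, and their sum is at most $F$.

We claim that, on the events of Lemmas 1 and 2, the shortest paths from $y\in R$ to a regular node $a$ in $G$ and in $G'$ correspond bijectively.

Take such a path in $G$. By Lemma 2, a stretch that does not have $\gamma$ as an endpoint avoids $U$. A nontrivial stretch with endpoint $\gamma$, read from $\gamma$, follows the tree to some $h\in E_r$ and never returns to $U$. Replacing this tree path by the leg of $h$ gives a path of the same length in $G'$.

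Conversely, mapping each leg onto its tree path turns any path of $G'$ into a walk of the same length in $G$. The two distances from $y$ to $a$ are thus equal, and this map sends the shortest paths of $G'$ onto those of $G$. It is injective, because a path from $y$ to $a$ traverses each leg it uses completely, and the retained half-edge $h$ identifies that leg. This proves the claim.

The bijection preserves the starting gateway of the last stretch and, when that gateway is $\gamma$, the half-edge $h$. Hence $f_i(h)\le f'(h)$. The sum $\sum_h[f'(h)-f_i(h)]$ comes only from irregular destinations and is negligible.

By Eq. (9), $f_i(h)\le\Delta:=\omega^2F\lambda^{-r}$. The variables $f''(h)=\min(f'(h),\Delta)$ are exchangeable and lie between $f_i(h)$ and $f'(h)$. Let $F''\le F$ be their sum.

Given the multiset of values of $f''$, its sum $S_v$ over the descendants of $v$ is the sum of a sample of size $Y_v$ drawn without replacement. Its mean is $F''Y_v/Z_r$, and its variance is at most $(Y_v/Z_r)\Delta F$. Since $\sum_vY_v=Z_r$, the Cauchy–Schwarz inequality gives

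$$
\mathbb E\sum_{v\in V_{j+1}}\Bigl|S_v-\frac{F''Y_v}{Z_r}\Bigr|\le\sqrt{|V_{j+1}|\,\Delta F}\le F\omega^{3/2}\lambda^{-\ell/2}\le F\omega^{-1/2}.
$$

Finally, $f_i(v)$ is the sum of $f_i(h)$ over the descendants of $v$ in $E_r$, and $F_i$ is its sum over all of $E_r$. Replacing $f''$ by $f_i$ therefore adds at most $2\sum_h[f''(h)-f_i(h)]$, which is negligible. ∎

*Statistics of the branches.* If $h\in E_j$ discovers the node $v\in V_{j+1}$, put $\kappa_h=k_v$ and $W_h=Y_v/\lambda^\ell$. Otherwise put $\kappa_h=W_h=0$.

We compare these variables with a branching process in which each individual draws one of the $L$ half-edges uniformly. If its owner has degree $k\le s^\eta$, the individual has $k-1$ children; otherwise it has none. Let $\kappa$ be the degree drawn by the ancestor, and let $W$ be the size of generation $\ell$ divided by $\lambda^\ell$. Define

$$
\Psi_K(u)=\mathbb E\bigl[\min(W,u)\,\mathbf 1_{\kappa\in K}\bigr].
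$$

The offspring mean $\lambda_0\le\lambda$ equals $\lambda-O(s^{-\eta\delta})$, and the offspring variance is $O(s^\eta)$. The usual variance formula for branching processes gives $\mathbb EW^2=O(s^\eta)\le\omega$. Conditioning on the first draw gives

$$
\Psi_K(\infty)=\Bigl(\frac{\lambda_0}\lambda\Bigr)^{\ell-1}q\bigl(K\cap[0,s^\eta]\bigr).
$$

Thus $\Psi_K$ is concave and nondecreasing, with

$$
0\le\Psi_K(u)\le\min(u,1),\qquad\Psi_K(\infty)-\Psi_K(u)\le\frac\omega u,\qquad\Psi_K(\infty)=q(K)+O(s^{-c}). \tag{12}
$$

**Lemma 5.** *Whp, for every gateway, every $j_0\le j<j_1$, every $K$, and every $0\le u\le\infty$,*

$$
\frac1{Z_j}\sum_{h\in E_j}\min(W_h,u)\,\mathbf 1_{\kappa_h\in K}=\Psi_K(u)+O(s^{-c}). \tag{13}
$$

*Moreover,*

$$
Z_{j+\ell}=\lambda^\ell Z_j\bigl(1+O(s^{-c})\bigr),\qquad Z_{j+1}=\lambda Z_j\bigl(1+O(s^{-c})\bigr). \tag{14}
$$

*Proof.* Condition on the first $j$ rounds, assuming Eq. (11) for $Z_j$. In the next $\ell$ rounds, find each partner by first drawing uniformly from all $L$ half-edges. If the draw is unavailable, redraw uniformly among the available half-edges.

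Call the step *faulty* if its first draw is already paired or belongs to a discovered node. Every collision occurs in a faulty step. Call $h\in E_j$ *spoiled* once it or one of its descendants makes a faulty step or is used as a partner. Each faulty step spoils at most two elements of $E_j$.

Attach a branching process to each $h$. Use the first draws of $h$ and its descendants until $h$ is spoiled, including a draw that spoils it, and complete the process with independent draws. Each draw is assigned to an individual before its value is seen, so these processes are independent and have the law described above. For unspoiled $h$, the process reproduces $W_h$, and also $\kappa_h$ whenever $W_h>0$.

While Lemma 1(b) holds, there are at most $\omega\lambda^{j+\ell}$ steps. Each is faulty with conditional probability at most $2\omega\lambda^{j+\ell}/L$. By Eq. (11), the expected fraction of spoiled elements is

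$$
O(\omega^4\lambda^{j+2\ell}/s)=O(\omega^{-38}).
$$

For $u\le\omega^2$, passing to the independent processes therefore changes the left side of Eq. (13) by $O(\omega^{-36})$ in expectation, uniformly in $u$ and $K$.

Let $\widehat\Pr$ denote the empirical distribution of the $Z_j$ independent processes. For all $u\le\omega^2$ and all $K$, their average differs from $\Psi_K(u)$ by at most

$$
\sum_{k\le s^\eta}\int_0^{\omega^2}\bigl|\widehat\Pr(W>t,\kappa=k)-\Pr(W>t,\kappa=k)\bigr|\,dt.
$$

The expectation of this expression is at most $\omega^3Z_j^{-1/2}\le\omega^{-21}$. This proves Eq. (13) for $u\le\omega^2$.

For larger $u$, the left side of Eq. (13) is constant, since $W_h\le\omega$ by Lemma 1(b). By Eq. (12), $\Psi_K$ changes there by at most $1/\omega$.

Taking $u=\infty$ and all degrees gives the first part of Eq. (14). Repeating the argument with one generation in place of $\ell$ gives the second. ∎

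*Proof of Theorem 2.* Fix a gateway with $F_i>0$, and write $\simeq$ for equality up to a negligible term. Lemma 4, Eq. (14), and the Lipschitz property of $\phi$ allow us to replace $f_i(v)$ by $F_iW_h/Z_j$, where $h$ discovers $v$. Equation (13) then gives

$$
\begin{aligned}
\sum_{v\in V_{j+1},\,k_v\in K}\phi(f_i(v))
&\simeq\sum_{h\in E_j}\phi\Bigl(\frac{F_iW_h}{Z_j}\Bigr)\mathbf 1_{\kappa_h\in K}\\
&\simeq F_i\Bigl[\Psi_K\Bigl(\frac{\lambda xZ_j}{F_i}\Bigr)-\Psi_K\Bigl(\frac{xZ_j}{F_i}\Bigr)\Bigr]\\
&\simeq F_i\Bigl[\Psi_K\Bigl(\frac{xZ_{j+1}}{F_i}\Bigr)-\Psi_K\Bigl(\frac{xZ_j}{F_i}\Bigr)\Bigr].
\end{aligned}
$$

The last step uses Eq. (14) and the bound $|\Psi_K((1+t)u)-\Psi_K(u)|\le|t|$ for $|t|\le1$, which follows from concavity and Eq. (12).

The sum over $j$ telescopes to

$$
F_i\Psi_K(xZ_{j_1}/F_i)-F_i\Psi_K(xZ_{j_0}/F_i).
$$

By Eqs. (8), (11), and (12), the second term is at most $xZ_{j_0}\le\lambda F\omega^{-49}$. In the first term, $xZ_{j_1}/F_i\ge\omega^{48}/\lambda$, so that term is $\simeq q(K)F_i$.

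Summing over the gateways and applying Lemma 3 gives $q(K)F$, up to a negligible error. None of the random events we used depends on $x$ or $K$, so Eq. (4) holds for all of them simultaneously. ∎

## Discussion

The community explanation of Ref. [1] identified why certain individual cities are central. We have shown that the same mechanism fixes the betweenness distribution across polynomial scales. Few gateways force $\nu=1$ under the general conditions of Theorem 1. In random communities they also fix the amplitude, $F/\ln\lambda$, and the degree distribution of the central nodes, $q(k)\propto k(k-1)p_k$, where $p_k$ is the fraction of nodes with degree $k$.

These results bear on how important nodes are identified. A set of $s^{o(1)}$ gateways makes a polynomial number of other nodes central. Those nodes have no links to other communities, and many have small degree, so neither the participation coefficient nor the $z$-score singles them out. By Lemmas 4 and 5, their traffic is governed by their distance from a gateway and by the size of the branch behind them.

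The value $\nu=1$ is consistent with the measured $0.9\pm0.1$, but we have not reanalyzed the flight data, and our model does not describe that network in full. The air network has cities of degree one and two, and a degree exponent $\alpha\approx1$ with a size-dependent cutoff. Its larger communities also have many gateways. Theorem 1 applies to it as an inequality, whereas Theorem 2 is asymptotic and excludes these features. It remains open whether Eq. (4) survives when the degree variance diverges, or when the number of gateways grows as an arbitrary power of the community size.

## References

1. R. Guimerà, S. Mossa, A. Turtschi, and L. A. N. Amaral, *Proc. Natl. Acad. Sci. USA* **102**, 7794 (2005); arXiv:cond-mat/0312535.
2. L. C. Freeman, *Sociometry* **40**, 35 (1977).
3. R. Guimerà and L. A. N. Amaral, *Eur. Phys. J. B* **38**, 381 (2004).
4. A. Barrat, M. Barthélemy, and A. Vespignani, *J. Stat. Mech.* P05003 (2005).
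5. L. G. A. Alves, A. Aleta, F. A. Rodrigues, Y. Moreno, and L. A. N. Amaral, *New J. Phys.* **22**, 013043 (2020); arXiv:1902.00716.
6. S. Sreenivasan, R. Cohen, E. López, Z. Toroczkai, and H. E. Stanley, *Phys. Rev. E* **75**, 036105 (2007); arXiv:cs/0604023.
7. M. M. S. Mostafa, arXiv:2612.25511 (2026).
8. G. Szabó, M. Alava, and J. Kertész, *Phys. Rev. E* **66**, 026101 (2002).
9. B. Bollobás and O. Riordan, *Phys. Rev. E* **69**, 036114 (2004).
10. P. De Los Rios, *Europhys. Lett.* **56**, 898 (2001); arXiv:cond-mat/0109456.
11. K.-I. Goh, E. Oh, H. Jeong, B. Kahng, and D. Kim, *Proc. Natl. Acad. Sci. USA* **99**, 12583 (2002).
12. M. Barthélemy, *Eur. Phys. J. B* **38**, 163 (2004).
13. M. Kitsak, S. Havlin, G. Paul, M. Riccaboni, F. Pammolli, and H. E. Stanley, *Phys. Rev. E* **75**, 056115 (2007).
14. R. van der Hofstad, G. Hooghiemstra, and P. Van Mieghem, *Random Struct. Algorithms* **27**, 76 (2005).
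15. R. van der Hofstad, *Random Graphs and Complex Networks*, Vol. 2 (Cambridge University Press, 2024).
16. S. Janson, *Combin. Probab. Comput.* **18**, 205 (2009).
17. D. Fernholz and V. Ramachandran, *Random Struct. Algorithms* **31**, 482 (2007).
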